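\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Zbar}{{\overline{\ZZ}}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\an}{{\rm an}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the converse of the $p$-adic congruences\\
for traces of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
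\maketitle

Edixhoven~\cite{Edi} proved that traces of singular moduli of
discriminant $-p^{2n}d$ are divisible by~$p^n$ when $p$ splits
in~$\QQ(\sqrt{-d})$. In this note we replace the splitting hypothesis
by a condition that is both necessary and sufficient, for every prime,
every modular function and every imaginary quadratic field. For Hecke
traces the congruence turns out to characterize the split primes. For
other functions it can hold at inert and ramified primes, and central
values of $L$-functions decide when it does. We also determine when the
$p$-adic limits that obstruct it are all algebraic. The geometry that
takes the place of Serre--Tate theory is the toric reduction
of~$J_0(p)$.

The congruence modulo~$p$ is due to Ahlgren and Ono~\cite{AO}, and Ono
asked about higher powers in \cite[Problem~7.30]{Ono}. Twisted versions
are in~\cite{Jen} and~\cite{Gue1}, and a larger modulus for $p=2$ is
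in~\cite{Boy}. At inert primes, Guerzhoy \cite[Thm.~1b]{Gue1} showed
that the traces converge $p$-adically. For $p\le7$ the limit is a
multiple of a class number, by work of Bruinier and Ono~\cite{BO}. The
closest earlier work is Guerzhoy's paper~\cite{Gue2}. It shows, for odd
$p$ and the function $j-744$, that the limits are the coefficients of a
modular form of weight~$3/2$, and for $p=11$ that the limit reduces to
its class number term exactly when a twisted $L$-value vanishes.
Proposition~\ref{prop:limit} below is a weight two counterpart of these
results. To our knowledge, the converse and transcendence statements in
Theorems~\ref{thm:field}, \ref{thm:single} and~\ref{thm:trans} are new,
apart from the cases that can be read off from the papers just cited.

\begin{defi}
Let $K$ be an imaginary quadratic field, with discriminant~$-d_K$,
class number~$h_K$ and quadratic character~$\chi$. We say that $d$
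\emph{belongs to}~$K$ if $d=c^2d_K$ with $c\ge1$ an integer. Then $O_d$
denotes the order of conductor~$c$ in~$K$, and
$\alpha(d):=\#O_K^*/2$. For $f$ in~$\ZZ[j]$ we put
$$
Z(d):=\sum_{\End(E)\supset O_d}\frac{2}{\#\Aut(E)}\,[j(E)],\qquad
t_f(d):=f(Z(d)),\qquad H(d):=\deg Z(d),
$$
with $E$ running through the complex elliptic curves up to isomorphism.
For a prime~$p$, the pair $(f,d)$ \emph{satisfies}~$(\mathrm C_p)$ if
$$
\alpha(d)\,t_f(p^{2n}d)\equiv0 \pmod{p^n}\qquad\text{for all }n\ge1 .
$$
\end{defi}

Edixhoven's theorem says that $(\mathrm C_p)$ holds if $p$ splits
in~$K$. (If $p\mid d$, apply it to the prime-to-$p$ part of~$d$.) Let
$T_m[j(E)]$ be the sum of the $[j(E/C)]$ over the subgroups $C$ of
order~$m$, and define $T_mf$ by $(T_mf)(D)=f(T_mD)$. The Hecke traces
of~\cite{Ono} are the traces of $J_m:=T_m(j-744)=q^{-m}+O(q)$.

\begin{defi}
For $f$ in~$\ZZ[j]$ and a power series $w=\sum_{m\ge0}a_m(w)q^m$, let
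$\langle f,w\rangle$ be the constant term of~$fw$. For a prime~$p$, put
$$
w^*:=\frac{a_0(w)}{1-p}+\sum_{m\ge1}\ \sum_{p^i\mid m}
p^i\,a_{m/p^i}(w)\,q^m .
$$
Let $E_2=1-24\sum\sigma(m)q^m$. Let $\calN$ be the set of normalized
newforms of weight two on~$\Gamma_0(p)$, and let
$$
\calN(f,K):=\{g\in\calN:\
\langle f,g^*\rangle\,L(g,1)\,L(g\otimes\chi,1)\ne0\}.
$$
\end{defi}

\begin{thm}\label{thm:field}
Let $p$ be a prime, $K$ an imaginary quadratic field, and
$f\in\ZZ[j]$. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(f,d)$ satisfies $(\mathrm C_p)$ for every $d$
belonging to~$K$.
\item[(b)] Either $p$ splits in~$K$, or $\langle f,E_2\rangle=0$ and
$\calN(f,K)$ is empty.
\end{enumerate}
Moreover, if $p^n$ does not divide
$(1-\chi(p))\,h_K\langle f,E_2\rangle$, then
$\alpha(d)t_f(p^{2n}d)\not\equiv0\pmod{p^n}$ for some $d$ belonging
to~$K$.
\end{thm}

Since $\langle J_m,E_2\rangle=-24\sigma(m)$, for each Hecke trace (a)
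holds \emph{if and only if $p$ splits}. In the other direction, for
every $p$ there is a subgroup of finite corank in~$\ZZ[j]$ on which
$(\mathrm C_p)$ holds for all~$d$, with no splitting hypothesis. The
function $f=j-720$ shows the role of the $L$-values. It has
$\langle f,E_2\rangle=0$ and $\langle f,g^*\rangle=1$ for all~$g$
in~$\calN$. So (a) holds for it exactly when all the products
$L(g,1)L(g\otimes\chi,1)$ vanish, as they do at split primes by the
sign of the functional equation.

The next theorem is a converse for one discriminant at a time. Applied
to $f=j-744$, it treats all Hecke traces of index prime to~$p$ at once.

\begin{thm}\label{thm:single}
Let $p$ be a prime, and let $f\in\ZZ[j]$ satisfy
$\langle f,E_2\rangle\ne0$. Call a pair $(m,d)$, with $d=c^2d_K$,
\emph{exceptional} if $p$ does not split in~$K$, $p\nmid mc$, and
$(T_mf,d)$ satisfies~$(\mathrm C_p)$. As $m$, $c$ and $K$ vary, there
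are only finitely many exceptional pairs. There are none if $p\le19$ or
$p=37$.
\end{thm}

We expect that there are no exceptional pairs for any~$p$, but we have
not proved this. The missing ingredient is described at the end.

If $p$ does not split in~$K$, then
$\ell_f(d):=\lim_{n\to\infty}t_f(p^{2n}d)$ exists in~$\QQ_p$, by
Proposition~\ref{prop:limit}. Clearly $\ell_f(p^2d)=\ell_f(d)$.

\begin{thm}\label{thm:trans}
Let $p$ be a prime that does not split in~$K$, and let $f\in\ZZ[j]$.
The limits $\ell_f(d)$, for $d$ belonging to~$K$, are all algebraic if
and only if $\calN(f,K)$ is empty. In that case
$$
\ell_f(d)=\frac{1-\chi(p)}{1-p}\,\langle f,E_2\rangle\,H(d)
\qquad\text{for } d=c^2d_K,\ p\nmid c .
$$
If $\calN(f,K)$ has exactly one element, then $\ell_f(d_K)$ is
transcendental.
\end{thm}

For instance, the $11$-adic limit of $t_{j-744}(3\cdot11^{2n})$ is
transcendental. Whenever $X_0(p)$ has positive genus, some $g$ has
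$L(g,1)\ne0$ by~\cite{Maz}, and then $L(g\otimes\chi,1)\neq0$ for
infinitely many $K$ with $p$ inert by~\cite{FH}. So $j-744$ has
transcendental limits precisely for $p\notin\{2,3,5,7,13\}$.

The proofs rest on three propositions, for which we fix some notation.
Embed $\Qbar\subset\CC$ into~$\Qbar_p$, and let $W\subset\Qbar_p$ be
the ring of Witt vectors of~$\FF_{p^2}$. Put $\theta=q\,d/dq$. Let
$U_a$ and $V_a$ be the operators $\sum c_mq^m\mapsto\sum c_{am}q^m$ and
$\sum c_mq^m\mapsto\sum c_mq^{am}$, and write $U=U_p$, $V=V_p$. On
$\ZZ[j]$ we have $T_m=\sum_{ab=m}bV_aU_b$. Its adjoint for
$\langle\,,\rangle$ is the weight two Hecke operator
$T'_m=\sum_{ab=m}bV_bU_a$.

For a divisor $D=\sum n_x[x]$ on the affine $j$-line, put
$$
P_D:=\prod(j-x)^{n_x},\qquad w_D:=-\theta P_D/P_D .
$$
The residue theorem gives $\langle f,w_D\rangle=f(D)$, as
in~\cite{AKN}. A power series is determined by its pairings with $1$
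and the~$J_m$, so
\begin{equation}\label{eq:adjoint}
w_{T_mD}=T'_m\,w_D .
\end{equation}

Let $S\subset\FF_{p^2}$ be the set of supersingular $j$-invariants. Let
$\ZZ^S$ be the group of divisors on~$S$, let $\ZZ^S_0$ be its degree
zero part, and let $\Fr[s]=[s^p]$. By a \emph{supersingular divisor} we
mean a divisor $D$ with integer coefficients, rational over~$W[1/p]$,
whose points lie in~$\Zbar_p$ and reduce into~$S$. Its reduction is
written $\ol D\in\ZZ^S$, and every element of~$\ZZ^S$ arises in this
way. The $T_m$ preserve supersingular divisors and induce operators
on~$\ZZ^S$. For $p\nmid m$ these are the Brandt matrices, and $T_p$
induces $(p+1)\Fr$ by Kronecker's congruence.

The first proposition attaches a modular form to each divisor on~$S$.
The link that it uses, between the uniformization of $X_0(p)$ and the
supersingular $j$-invariants, is in the spirit of de
Shalit's work~\cite{dS}.

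\begin{prop}\label{prop:torus}
There is an isomorphism $r\mapsto g_r$ from $\Qbar_p^{\,S}$ to the space
$M_2(\Gamma_0(p),\Qbar_p)$ with the following properties.
\begin{enumerate}
\item For every supersingular divisor~$D$, we have
$w_D-g_{\ol D}\in p\,\theta(W[[q]])$. In particular $a_0(g_r)=\deg r$.
\item We have $Ug_r=g_{\Fr\,r}$, and $T'_mg_r=g_{T_mr}$ for $p\nmid m$.
\item Over $\CC_p$, the Jacobian $J_0(p)$ is the analytic quotient by a
lattice of a torus with characters $z_r$, $r\in\ZZ^S_0$. The invariant
differential on $J_0(p)$ corresponding to the cusp form $g_r$ pulls
back to~$-dz_r/z_r$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with $r$ in~$\ZZ^S_0$, and may assume $\#S>1$. Let $\calX$ be
the Deligne--Rapoport model of $X_0(p)$ over~$W$. Its special fibre
consists of two $j$-lines crossing transversally at the supersingular
points \cite[VI~6.9]{DR}. So $\calJ=\mathrm{Pic}^0_{\calX/W}$ is a
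semi-abelian scheme with generic fibre~$J_0(p)$, and its special fibre
is the split torus with character group $\ZZ^S_0$
\cite[\S9.2, \S9.4]{BLR}. By rigidity of tori, the $p$-adic completion
$\widehat\calJ$ is the formal torus with the same characters~$z_r$.
This identification extends to an analytic uniformization of $J_0(p)$
by the torus \cite[\S1]{BL}.

Let $\calY\subset\calX$ be the complement of the component of the
special fibre that does not meet the cusp~$\infty$. The Abel--Jacobi
map $P\mapsto\mathcal O(P-\infty)$ sends $\calY$ to~$\calJ$. Let
$\Theta_r$ be the pull-back of~$z_r$. It is a unit on the $p$-adic
completion of~$\calY$, with $q$-expansion in $1+qW[[q]]$. On the
special fibre, $\mathcal O(P-\infty)$ is trivialized on one component
by means of $j-j(P)$, and on the other by~$1$. The gluing constant at
$s$ is therefore $(s-j(P))^{\pm1}$. With the appropriate sign in the
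identification of the character group, we get
$$
\Theta_r\equiv\prod_{s\in S}(j-s)^{r_s}\pmod p .
$$
The invariant differential $dz_r/z_r$ on $\widehat\calJ$ comes from one
on~$\calJ$, so $d\Theta_r/\Theta_r$ is a regular differential on
$X_0(p)$. Hence $g_r:=-\theta\Theta_r/\Theta_r$ is a cusp form, it is
additive in~$r$, and (3) holds.

We need one divisor of non-zero degree. If $A$ is the Hasse invariant,
then $A^{12}/\Delta^{p-1}$ is a monic polynomial in~$j$ of degree $p-1$
with all its roots in~$S$. Let $e$ be its divisor of zeros. As $A$ has
$q$-expansion~$1$, the series $\Theta_e:=\Delta(q)/\Delta(q^p)$ is
congruent to $\prod(j-s)^{e_s}$ modulo~$p$. We put
$$
g_e:=-\theta\Theta_e/\Theta_e=pE_2(q^p)-E_2(q),
$$
and extend $r\mapsto g_r$ linearly.

If $\ol D=r$ lies in $\ZZ^S_0$ or equals~$e$, then $P_D/\Theta_r$ lies
in $1+pqW[[q]]$. Its logarithm lies in $pW[[q]]$, also for $p=2$, and
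applying $\theta$ gives~(1) for such~$D$. The general case follows,
because $\ZZ^S_0+\ZZ e$ has index $p-1$ in~$\ZZ^S$, and $p-1$ is a unit
in~$W$.

By~(1) we have $g_{[s]}\equiv-\theta j/(j-s)$ modulo~$p$. These
reductions are linearly independent, and $M_2(\Gamma_0(p))$ has
dimension~$\#S$. So our map is an isomorphism.

Finally, $U^2=1$ on $M_2(\Gamma_0(p))$, and $U\theta=p\,\theta U$. Hence
(1) gives $g_{\ol D}=\lim_nU^{2n}w_D$. For $p\nmid m$ the operator
$T'_m$ commutes with~$U$, so \eqref{eq:adjoint} gives
$T'_mg_r=g_{T_mr}$. For $m=p$, apply $U^{2n}$ to
$w_{T_pD}=Uw_D+pVw_D$ and pass to the limit. The result is
$(p+1)g_{\Fr\,r}=(1+p)Ug_r$.
\end{proof}

By multiplicity one, each $g$ in $\calN$ corresponds to an eigenline
for the $T_m$, $p\nmid m$, in $\Qbar\otimes\ZZ^S_0$. Choose a basis
vector $v_g$ of this line. We define $\kappa_g\in\Qbar_p^{\,*}$ by
$$
g_{v_g}=\kappa_g\,g .
$$
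The $v_g$ and $e$ form a basis of~$\Qbar^S$, and $T_me=\sigma(m)e$ for
$p\nmid m$.

Suppose that $p$ does not split in~$K$, and let $d$ belong to~$K$. By
Deuring's theorem, $\alpha(d)Z(d)$ is a supersingular divisor. Let
$r(d)\in\QQ^S$ be the reduction of~$Z(d)$. It is fixed by~$\Fr$, since
$Z(d)$ is rational over~$\QQ$. We define algebraic numbers $c_g(K)$ by
$$
r(d_K)=\frac{H(d_K)}{p-1}\,e+\sum_{g\in\calN}c_g(K)\,v_g .
$$
Under Deuring's correspondence, $\alpha(d_K)r(d_K)$ is the sum of a
$\mathrm{Pic}(O_K)$-orbit of special points in the sense of
Gross~\cite{Gro}. His formula, in the generality of
\cite[Thm.~1.2]{CST}, states that
\begin{equation}\label{eq:gross}
|c_g(K)|^2=C_g\,\sqrt{d_K}\;L(g,1)\,L(g\otimes\chi,1),
\end{equation}
where $C_g>0$ depends only on $v_g$ and on whether $p$ is inert or
ramified. We need to quote this only when $a_p(g)=1$. If $a_p(g)=-1$,
then $\Fr\,v_g=-v_g$, so $c_g(K)=0$, and $L(g,1)=0$ by the functional
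equation.

By~\eqref{eq:gross}, $\calN(f,K)$ is the set of $g$ with
$c_g(K)\langle f,g^*\rangle\ne0$. As $r(d_K)$ and $f$ are rational,
this set is stable under $\mathrm{Gal}(\Qbar/\QQ)$.

\begin{prop}\label{prop:limit}
Let $p$ be a prime that does not split in~$K$, let $d=c^2d_K$ with
$p\nmid c$, and let $f\in\ZZ[j]$. Then $\ell_f(d)$ exists, and for all
$n\ge0$
$$
\alpha(d)\,t_f(p^{2n}d)\equiv\alpha(d)\,\ell_f(d)\pmod{p^n}.
$$
If $p$ is ramified, this holds modulo~$p^{n+1}$. With
$b_g(c):=\sum_{k\mid c}\mu(k)\chi(k)a_{c/k}(g)$, we have
\begin{equation}\label{eq:limit}
\frac{\ell_f(d)}{1-\chi(p)}=\langle f,g_{r(d)}^*\rangle
=\frac{\langle f,E_2\rangle}{1-p}\,H(d)
+\sum_{g\in\calN}\kappa_g\,c_g(K)\,\langle f,g^*\rangle\,b_g(c).
\end{equation}
\end{prop}

\begin{proof}
For a prime~$l$ and any $d$ one has the classical relation
$$
T_lZ(d)=Z(l^2d)+\Bigl(\frac{-d}{l}\Bigr)Z(d)+l\,Z(d/l^2),
$$
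where the last term is omitted unless $-d/l^2$ is a discriminant
(see \cite[\S6]{Zag}). By induction, for every $c\ge1$,
\begin{equation}\label{eq:hecke}
Z(c^2d_K)=\sum_{k\mid c}\mu(k)\chi(k)\,T_{c/k}Z(d_K).
\end{equation}
For $d$ as in the statement, and with $T_{p^{-1}}=0$, this gives
$$
Z(p^{2n}d)=\bigl(T_{p^n}-\chi(p)T_{p^{n-1}}\bigr)Z(d).
$$
Put $D=\alpha(d)Z(d)$ and $r=\ol D$. By Proposition~\ref{prop:torus} we
have $Ug_r=g_r$ and $w_D=g_r+p\,\theta h$ with $h$ in~$W[[q]]$.
Therefore $U^kw_D\equiv g_r$ modulo~$p^{k+1}$, and
$$
T'_{p^k}w_D=\sum_{i=0}^kp^iV^iU^{k-i}w_D
\equiv\sum_{i=0}^kp^iV^ig_r\equiv g_r^*\pmod{p^{k+1}} .
$$
Take $k=n$ and $k=n-1$, pair with~$f$, and use~\eqref{eq:adjoint}. This
proves the congruences and the first equality in~\eqref{eq:limit}.

Reducing~\eqref{eq:hecke} gives
\begin{equation}\label{eq:rd}
r(d)=\frac{H(d)}{p-1}\,e+\sum_{g\in\calN}c_g(K)\,b_g(c)\,v_g .
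\end{equation}
As $g_e^*=-E_2$, the second equality in~\eqref{eq:limit} follows.
\end{proof}

The last proposition says that the $\kappa_g$ are not all algebraic.
For Tate curves this is a theorem of Bertrand~\cite{Ber}, and a related
result in higher dimension is in~\cite{Fli}. We give a proof by
Bertrand's $p$-adic form of the Schneider--Lang method.

\begin{prop}\label{prop:kappa}
Every Galois conjugacy class in $\calN$ contains a form $g$ for which
$\kappa_g$ is transcendental.
\end{prop}

\begin{proof}
Suppose that $\kappa_g$ is algebraic for all $g$ in a
class~$\mathcal C$. The $v_g$ with $g\notin\mathcal C$ span a proper
subspace of $\Qbar\otimes\ZZ^S_0$ that is defined over~$\QQ$. So some
non-zero homomorphism $\lambda\colon\ZZ^S_0\to\ZZ$ vanishes on them.
Viewed as a cocharacter, $\lambda$ gives a non-constant analytic
homomorphism $\phi\colon\Gm^\an\to J_0(p)^\an$ over~$\CC_p$. By
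Proposition~\ref{prop:torus}(3), the differential corresponding to any
$g$ in $\calN$ pulls back to $-\kappa_g^{-1}\lambda(v_g)\,dz/z$. All
these coefficients are algebraic. Hence $\phi$ carries $\delta:=z\,d/dz$
to an invariant vector field defined over a number field~$F$. We will
show that this is impossible.

Embed $J_0(p)$ in $\PP^N$ over~$F$, projectively normally, by a
symmetric line bundle, with the coordinate $X_0$ non-zero at the
origin. Multiplication by~$2$ is then given by quartic forms
$Q_0,\dots,Q_N$ without common zero on~$J_0(p)$. On $\Gm^\an$ every
divisor is that of a Weierstrass product, and every unit is a monomial.
So $\phi=(\vartheta_0:\dots:\vartheta_N)$, where the $\vartheta_i$ are
analytic on $\Gm^\an$ and have no common zero, and
$$
\vartheta_i(z^2)=uz^k\,Q_i(\vartheta_0(z),\dots,\vartheta_N(z))
$$
for some $u\in\CC_p^*$ and $k\in\ZZ$. Let $M(\rho)$ be the supremum of
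the $\log|\vartheta_i(z)|$ on the annulus
$\bigl|\log|z|\bigr|\le\rho$. For $\rho\ge1$ we get
$M(2\rho)\le4M(\rho)+O(\rho)$, and therefore $M(\rho)\le O(\rho^2)$.

A meromorphic function on $\Gm^\an$ that is algebraic over $\CC_p(z)$
is rational. Indeed, after multiplication by a polynomial it is
integral over~$\CC_p[z]$, hence analytic of polynomial growth, hence a
Laurent polynomial. An abelian variety contains no rational curve, so
one of the quotients $y=\vartheta_i/\vartheta_0$ is transcendental
over~$\CC_p(z)$.

The ring $F[z,\vartheta_1/\vartheta_0,\dots,\vartheta_N/\vartheta_0]$
is stable under~$\delta$, and its generators take values in $F$
at~$z=1$. By the usual estimate for derivatives
\cite[Ch.~III, \S2]{Lang}, the numbers $\delta^k(z^ay^b)(1)$ with
$a,b,k\le T$ have a common denominator $\exp(O(T))$, and their
conjugates have absolute value at most $\exp(O(T\log T))$.

Let $B$ be a large integer, and $T_0=\lfloor B^2/(2[F:\QQ])\rfloor$.
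Siegel's lemma gives integers $n_{ab}$, not all zero and of absolute
value at most $\exp(O(T_0\log T_0))$, such that
$$
\Phi:=\sum_{0\le a,b<B}n_{ab}\,z^ay^b
$$
vanishes to order at least $T_0$ at~$z=1$. By the choice of~$y$ we have
$\Phi\ne0$. Let $T\ge T_0$ be its exact order at~$1$. Then
$\gamma:=\delta^T\Phi(1)$ lies in~$F^*$, and the product formula bounds
its $p$-adic absolute value from below:
\begin{equation}\label{eq:lower}
\log|\gamma|\ge-O(T\log T).
\end{equation}
On the other hand,
$\Psi:=\vartheta_0^B\,\Phi\,z^{\lfloor T/2\rfloor}(z-1)^{-T}$ is
analytic on~$\Gm^\an$, and $\gamma=T!\,\Psi(1)/\vartheta_0(1)^B$. For
$\rho\ge1$, on both circles $\log|z|=\pm\rho$ we have
$$
\log|\Psi(z)|\le-\rho\lfloor T/2\rfloor+B\rho+BM(\rho).
$$
Take $\rho$ in $\log|\CC_p^*|$ between $T^{1/4}$ and $T^{1/4}+1$. As
$B=O(T^{1/2})$, the maximum principle gives
$\log|\gamma|\le-\frac12T^{5/4}+O(T)$. For large~$B$ this
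contradicts~\eqref{eq:lower}.
\end{proof}

We turn to the proof of Theorem~\ref{thm:field}. If $p$ splits, then
(a) holds by~\cite{Edi} and the last assertion is vacuous. So assume
that $p$ does not split. By Proposition~\ref{prop:limit}, a pair
$(f,d)$ satisfies $(\mathrm C_p)$ if and only if $\ell_f(d)=0$. This
includes the case $p\mid c$, by removing a power of $p^2$ from~$d$.
With $\alpha=\alpha(d_K)$, put
$$
B_0:=\frac{1-\chi(p)}{1-p}\,h_K\langle f,E_2\rangle,\qquad
B_g:=\alpha\,(1-\chi(p))\,\kappa_g\,c_g(K)\,\langle f,g^*\rangle .
$$
Then $B_g\ne0$ exactly for $g$ in $\calN(f,K)$, so \eqref{eq:limit}
shows that (b) implies~(a). For the converse, M\"obius inversion
in~\eqref{eq:limit} gives, for all $m$ prime to~$p$,
\begin{equation}\label{eq:invert}
\sum_{c\mid m}\chi(m/c)\,\alpha\,\ell_f(c^2d_K)
=B_0\,\sigma(m)+\sum_{g\in\calN}B_g\,a_m(g).
\end{equation}
The sequences $\sigma(m)$ and $a_m(g)$, for $m$ prime to~$p$, define
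distinct characters of the Hecke algebra, so they are linearly
independent. If (a) holds, the left side of~\eqref{eq:invert} always
vanishes. Then $B_0$ and all the $B_g$ vanish, which is~(b).

For the last assertion, suppose that $p^n$ divides
$\alpha\,t_f(p^{2n}d)$ for all $d$ belonging to~$K$. By
Proposition~\ref{prop:limit}, both sides of~\eqref{eq:invert} then lie
in~$p^n\ZZ_p$. Every $g$ in $\calN(f,K)$ has $a_p(g)=1$. The Eisenstein
ideal of level~$p$ has index the numerator of $(p-1)/12$
\cite[II~Prop.~9.7]{Maz}, which is prime to~$p$. So there is a prime
$l_g\ne p$ for which $\sigma(l_g)-a_{l_g}(g)$ is a unit in~$\Zbar_p$.
The operator $\prod_{g\in\calN(f,K)}(T_{l_g}-a_{l_g}(g))$ is a
$\Zbar_p$-linear combination of the $T_m$ with $p\nmid m$. The same
combination of the identities~\eqref{eq:invert} removes all the~$B_g$
and multiplies $B_0$ by a unit. Hence $p^n$ divides~$B_0$, as required.

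Next we prove Theorem~\ref{thm:trans}. If $\calN(f,K)$ is empty, then
\eqref{eq:limit} is the stated formula, and all the limits are
rational. Conversely, suppose that all the limits are algebraic. By the
linear independence just used, finitely many of the
equations~\eqref{eq:invert} form an invertible system with algebraic
coefficients. So all the $B_g$ are algebraic, and therefore $\kappa_g$
is algebraic for every $g$ in $\calN(f,K)$. This set is Galois stable,
so it is empty by Proposition~\ref{prop:kappa}. If instead
$\calN(f,K)=\{g\}$, then $g$ is its own conjugacy class and $\kappa_g$
is transcendental. By~\eqref{eq:limit} with $c=1$, so is~$\ell_f(d_K)$.

It remains to prove Theorem~\ref{thm:single}. Consider the
$\QQ$-linear map
$$
\Lambda\colon\QQ^S\longrightarrow\Qbar_p,\qquad
r\longmapsto\langle f,g_r^*\rangle .
$$
We have $\Lambda(e)=-\langle f,E_2\rangle\ne0$. So there is a linear
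form $\psi\colon\QQ^S\to\QQ$ that vanishes on $\ker\Lambda$ and has
$\psi(e)=1$. This lets us replace a $p$-adic equation by one that can
be estimated in~$\CC$. For $p\nmid mc$, Propositions~\ref{prop:torus}
and~\ref{prop:limit} give
$\ell_{T_mf}(d)=(1-\chi(p))\Lambda(T_mr(d))$. If $(m,d)$ is
exceptional, it follows that $\psi(T_mr(d))=0$. By~\eqref{eq:rd} this
reads
\begin{equation}\label{eq:complex}
\frac{\sigma(m)H(d)}{p-1}
=-\sum_{g\in\calN}\psi(v_g)\,c_g(K)\,a_m(g)\,b_g(c),
\end{equation}
an identity in $\Qbar\subset\CC$.

We estimate both sides as in the proof that supersingular reductions of
CM curves equidistribute (see~\cite{EOY}). Implied constants may depend
on $p$, $f$ and $\eps>0$. By Siegel's bound for~$h_K$, the left side
of~\eqref{eq:complex} is $\gg(mc)^{1-\eps}d_K^{1/2-\eps}$. The
Eichler--Shimura bound gives $a_m(g)b_g(c)\ll(mc)^{1/2+\eps}$. The
subconvexity bound $L(g\otimes\chi,1)\ll d_K^{3/8+\eps}$ of
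\cite[Thm.~2]{BH}, together with~\eqref{eq:gross}, gives
$c_g(K)\ll d_K^{7/16+\eps}$. So \eqref{eq:complex} forces $m$, $c$
and~$d_K$ to be bounded.

Finally, let $p\le19$ or $p=37$. Then at most one $g$ in $\calN$ has
$a_p(g)=1$: the genus of $X_0(p)$ is at most one for $p\le19$, and the
two newforms of level~$37$ have opposite signs. If there is such
a~$g$, then $\kappa_g$ is transcendental by
Proposition~\ref{prop:kappa}. In the formula~\eqref{eq:limit} for
$T_mf$, the first term is the non-zero rational number
$\sigma(m)\langle f,E_2\rangle H(d)/(1-p)$, and the sum is zero or an
algebraic multiple of~$\kappa_g$. Hence $\ell_{T_mf}(d)\ne0$, and there
are no exceptional pairs. This completes the proof.

The same argument would exclude exceptional pairs for every~$p$ if $1$
and the $\kappa_g$ with $a_p(g)=1$ were known to be linearly
independent over~$\Qbar$. We cannot prove this when there is more than
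one such~$g$. For those primes our finiteness proof is also
ineffective, since it uses Siegel's bound and gives no control
of~$\psi$.

\begin{thebibliography}{99}
\small

\bibitem{AO} S.~Ahlgren and K.~Ono, \emph{Arithmetic of singular moduli
and class polynomials}, Compos. Math. 141 (2005), 293--312.

\bibitem{AKN} T.~Asai, M.~Kaneko and H.~Ninomiya, \emph{Zeros of
certain modular functions and an application}, Comment. Math. Univ. St.
Pauli 46 (1997), 93--101.

\bibitem{Ber} D.~Bertrand, \emph{S\'eries d'Eisenstein et
transcendance}, Bull. Soc. Math. France 104 (1976), 309--321.

\bibitem{BH} V.~Blomer and G.~Harcos, \emph{Hybrid bounds for twisted
$L$-functions}, J. reine angew. Math. 621 (2008), 53--79.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology 30 (1991), 653--698.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
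models}, Springer, 1990.

\bibitem{Boy} M.~Boylan, \emph{$2$-adic properties of Hecke traces of
singular moduli}, Math. Res. Lett. 12 (2005).

\bibitem{BO} J.~H.~Bruinier and K.~Ono, \emph{The arithmetic of
Borcherds' exponents}, Math. Ann. 327 (2003), 293--303.

\bibitem{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier
and Waldspurger formulae}, Algebra Number Theory 8 (2014), 2523--2572.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules
de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973,
143--316.

\bibitem{Edi} B.~Edixhoven, \emph{On the $p$-adic geometry of traces of
singular moduli}, arXiv:math/0502213.

\bibitem{EOY} N.~Elkies, K.~Ono and T.~Yang, \emph{Reduction of CM
elliptic curves and modular function congruences}, Int. Math. Res. Not.
2005, no.~44, 2695--2707.

\bibitem{Fli} Y.~Flicker, \emph{On analytic models of degenerating
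abelian varieties}, Bull. Soc. Math. France 107 (1979), 283--293.

\bibitem{FH} S.~Friedberg and J.~Hoffstein, \emph{Nonvanishing theorems
for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142
(1995), 385--423.

\bibitem{Gro} B.~H.~Gross, \emph{Heights and the special values of
$L$-series}, CMS Conf. Proc. 7, Amer. Math. Soc., 1987, 115--187.

\bibitem{Gue1} P.~Guerzhoy, \emph{Some congruences for traces of
singular moduli}, arXiv:math/0506559.

\bibitem{Gue2} P.~Guerzhoy, \emph{Congruences for traces of singular
moduli and Hurwitz--Kronecker class numbers}, arXiv:2602.19544.

\bibitem{Jen} P.~Jenkins, \emph{$p$-adic properties for traces of
singular moduli}, Int. J. Number Theory 1 (2005), 103--107.

\bibitem{Lang} S.~Lang, \emph{Introduction to transcendental numbers},
Addison-Wesley, 1966.

\bibitem{Maz} B.~Mazur, \emph{Modular curves and the Eisenstein ideal},
Publ. Math. IH\'ES 47 (1977), 33--186.

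\bibitem{Ono} K.~Ono, \emph{The web of modularity}, CBMS Regional Conf.
Ser. Math. 102, Amer. Math. Soc., 2004.

\bibitem{dS} E.~de Shalit, \emph{On the $p$-adic periods of $X_0(p)$},
Math. Ann. 303 (1995), 457--472.

\bibitem{Zag} D.~Zagier, \emph{Traces of singular moduli}, in: Motives,
polylogarithms and Hodge theory, Part~I, Int. Press, 2002, 211--244.

\end{thebibliography}

\end{document}
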